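\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\allowdisplaybreaks

\title{A Short Proof of Logarithmic Stability\\
in Three-Dimensional Isotropic Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
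\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Diao and
Durdiev that both Lam\'e parameters of a three-dimensional isotropic
body depend on the static Dirichlet-to-Neumann map with a logarithmic
modulus of continuity. We obtain the $L^\infty$ estimate on every
bounded, uniformly strongly convex $C^s$ class with $s\ge7$, with the
explicit exponent $(s-2)/(s+8)$. For $s=22$, the case of their main
theorem, the exponent is $2/3$ in place of a class-dependent number
below $1/112$.

A Liouville-type substitution turns the Lam\'e system into the
constant-coefficient Stokes system plus a symmetric matrix potential.
Complex geometrical optics solutions show that the difference of two
potentials nearly annihilates the solutions of a linear transport
equation. The Cauchy--Pompeiu formula in the null direction extends
this estimate to explicit, compactly supported test matrices, and two
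such tests recover the coefficients. No relative transport and no
common exterior extension are constructed. At the boundary, only the
shear modulus and its gradient are needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the stable determination of the two Lam\'e
parameters of an elastic body from static displacements and tractions
at its surface. Diao and Durdiev \cite{DDstab} recently proved a
logarithmic estimate for this problem in three dimensions. Our purpose
is to prove it by an elementary argument, close in outline to the
classical one for the conductivity equation.

\subsection{The Lam\'e system and the boundary measurements}

Throughout, $\Omega\subset\R^3$ is a bounded smooth domain with outward
unit normal $\nu$. With $(\nabla u)_{il}=\partial_lu_i$, the stress of
a displacement $u$ and the Lam\'e operator are
\[
 \sigma(u)=\lambda(\Div u)I+\mu(\nabla u+\nabla u^T),\qquad
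 Lu=\Div\sigma(u).
\]
Given an integer $s\ge2$ and $M,c_0>0$, we denote by
$\mathscr C^s(\Omega;M,c_0)$ the set of real pairs
$(\lambda,\mu)\in C^s(\overline\Omega)^2$ such that
\begin{equation}\label{eq:class}
 \mu\ge c_0,\qquad 3\lambda+2\mu\ge c_0,\qquad
 \|\lambda\|_{C^s(\overline\Omega)}+\|\mu\|_{C^s(\overline\Omega)}\le M.
\end{equation}
The bilinear form
$\mathfrak a(u,\phi)=\int_\Omega\sigma(u):\nabla\phi\,dx$ is symmetric,
and Korn's inequality gives
\begin{equation}\label{eq:korn}
 \mathfrak a(\phi,\overline\phi)\ge
 \tfrac12c_0\|\nabla\phi\|_{L^2(\Omega)}^2,
 \qquad\phi\in H^1_0(\Omega;\C^3).
\end{equation}
Thus each $f\in H^{1/2}(\partial\Omega;\C^3)$ is the trace of exactly
one $H^1$ solution $u_f$ of $Lu=0$. The Dirichlet-to-Neumann (DN) map
$\Lambda f=\sigma(u_f)\nu$ is defined weakly by
$\langle\Lambda f,\phi|_{\partial\Omega}\rangle=\mathfrak a(u_f,\phi)$
for $\phi\in H^1(\Omega;\C^3)$. It is symmetric and bounded from
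$H^{1/2}$ to $H^{-1/2}$, uniformly on the class \eqref{eq:class}. For
two pairs $(\lambda_j,\mu_j)$ with DN maps $\Lambda_j$, put
\begin{equation}\label{eq:delta}
 \delta=\|\Lambda_1-\Lambda_2\|_{H^{1/2}(\partial\Omega)\to
 H^{-1/2}(\partial\Omega)}.
\end{equation}

\subsection{Previous results and contributions}

For the conductivity equation, uniqueness is due to Sylvester and
Uhlmann \cite{SU} and logarithmic stability to Alessandrini
\cite{Al88}. Both proofs pass to a Schr\"odinger operator by the
Liouville substitution and insert complex geometrical optics (CGO)
solutions into an integral identity for the two potentials.

In three-dimensional elasticity, uniqueness was first obtained for
nearly constant shear moduli, by Nakamura and Uhlmann \cite{NU,NUerr}
and by Eskin and Ralston \cite{ER02}. The general smooth case was
settled in the OpenAI preprint \cite{OpenAI} and by Diao and Durdiev
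\cite{DDuniq}. Each of these proofs builds a relative transport, that
is, a matrix intertwining the transport equations of the two materials,
and exploits its holomorphic dependence on the complex null direction.
The use of this dependence goes back to Eskin \cite{Eskin}; see also
\cite{Cekic}. Subsequently, Diao, Dong, Durdiev, and Zhou \cite{DDDZ}
proved fixed-frequency uniqueness for $C^{16}$ Lam\'e parameters. Lin,
Lin, Liu, and Nakamura \cite{LLLN} gave a reconstruction procedure and
a further uniqueness proof for smooth coefficients.

The only earlier proof of stability on the full class \eqref{eq:class}
known to us is that of \cite{DDstab}. It recovers the boundary
derivatives of both parameters through order $21$ and uses paired
extensions to reach a common exterior. A pseudodifferential parametrix
and a supplementary adjoint polarization then give matrix moment
estimates. From these, a relative transport is obtained by
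Cauchy--Plemelj factorization, glued over a finite atlas, and projected
onto holomorphic endomorphisms. Block equations and a coercive estimate
for the trace-free Hessian finish the argument.

Two observations allow us to dispense with these constructions. First,
the Lam\'e system is \emph{equivalent} to a Stokes system with a
symmetric potential, whose boundary pairing is determined by $\Lambda$
and the boundary values of $\mu$ and $\nabla\mu$
(Propositions~\ref{prop:reduction} and \ref{prop:betti}). One CGO
construction therefore serves both factors of an integral identity on
$\Omega$ itself. Second, holomorphy in the null direction can be used
on the side of the test functions (Lemma~\ref{lem:direction}). There
it concerns only three scalar functions on the Riemann sphere, and the
measurement error passes through the argument linearly.

Several ingredients are borrowed. We take from \cite{DDuniq,DDstab} the
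plan of deriving matrix moments from a Betti identity and then varying
the null direction. The weight $\mu^{1/2}$ occurs in the classical
reductions \cite{AITY,ER02}. Our transport system is equivalent to the
one in \cite[Section~2.2]{LLLN}, whose construction is adapted from
\cite{OpenAI}, and the leading amplitudes of our unknowns already
appear there. That paper also uses the fact that a holomorphic vector
orthogonal to the null direction must vanish
\cite[Section~1.2]{LLLN}. The sources of the analytic tools are
indicated where they are introduced. None of the results of the papers
cited here is assumed in the proof.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $s\ge7$ be an integer and $M,c_0>0$. There are constants $C>0$ and
$\delta_0\in(0,e^{-1})$, depending only on $\Omega,s,M,c_0$, such that
any two pairs $(\lambda_j,\mu_j)\in\mathscr C^s(\Omega;M,c_0)$ with
$0<\delta<\delta_0$ satisfy
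\begin{equation}\label{eq:main}
 \|\lambda_1-\lambda_2\|_{L^\infty(\Omega)}
 +\|\mu_1-\mu_2\|_{L^\infty(\Omega)}
 \le C|\log\delta|^{-\alpha_s},\qquad \alpha_s=\frac{s-2}{s+8}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{DDstab} asserts this estimate for $s=22$ with any
exponent $0<\alpha<\gamma/112$, where $\gamma\in(0,1)$ depends on the
class. Since $\alpha_{22}=2/3$, that theorem follows, for every choice
of $\gamma$. The separate sharp estimates for higher boundary
derivatives in \cite[Theorem~1.2]{DDstab} are neither used nor reproved
here. We do not claim that $s=7$ or $\alpha_s$ is optimal.
\end{remark}

The proof also covers exact data.

\begin{corollary}\label{cor:unique}
Let $(\lambda_j,\mu_j)\in C^7(\overline\Omega;\R)^2$ satisfy $\mu_j>0$
and $3\lambda_j+2\mu_j>0$ on $\overline\Omega$ for $j=1,2$. If
$\Lambda_1=\Lambda_2$, then $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$.
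\end{corollary}

\subsection{Regularity requirements}

The CGO construction uses four derivatives of the amplitude, and we
differentiate once more in the null direction. The transport
coefficients must therefore be of class $C^5$. They contain two
derivatives of the Lam\'e parameters, which accounts for $s\ge7$.

\subsection{Proof strategy}

Section~\ref{sec:reduction} associates with each material a symmetric
$4\times4$ potential $V_j$, whose last diagonal entry is
$k_j=\mu_j/(\lambda_j+\mu_j)$. The rest of the proof consists in
estimating the functional
\begin{equation}\label{eq:F}
 \cF(K)=\int_\Omega K:(V_1-V_2)\,dx
\end{equation}
on sufficiently many matrix fields $K$.

Section~\ref{sec:inverses} solves the transport and Stokes equations by
Neumann series in weighted norms. In Section~\ref{sec:cgo}, CGO
solutions give $\cF(K)=O(|\log\delta|^{-1})$ whenever $K$ solves a
transport equation $\cD_\theta K=0$ along a null vector $\theta$. Such
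fields depend on the unknown materials and cannot be localized.
Section~\ref{sec:direction} shows that the estimate remains true when
only the upper left $3\times3$ block of $\cD_\theta K$ vanishes. This
weaker equation has constant coefficients and compactly supported
solutions. In Section~\ref{sec:recovery}, one family of such solutions
controls $k_1-k_2$. A second gives a first-order differential
inequality, which controls $\mu_1-\mu_2$ after integration along
coordinate lines.

\subsection{Notation and conventions}

Dot products and transposes are taken without complex conjugation. We
write $(a\otimes c)_{il}=a_ic_l$ and $K:V=\sum_{i,l}K_{il}V_{il}$. The
standard basis of $\C^4=\C^3\times\C$ is $e_1,\dots,e_4$, and
$v\in\C^3$ is identified with $(v,0)$. For a nonzero null vector
$\theta\in\C^3$, that is, one with $\theta\cdot\theta=0$, put
\[
 D_\theta=\theta\cdot\nabla,\qquad
 E_\theta=\{(v,p)\in\C^4:\theta\cdot v=0\}.
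\]
Then $E_\theta\otimes E_\theta$ is the space of $4\times4$ matrices $K$
with $K\theta=K^T\theta=0$. The compact manifold of null vectors with
$\theta\cdot\overline\theta=2$ is denoted by $\Theta$. The real and
imaginary parts of such a vector are orthonormal.

From now on $s\ge7$, and two pairs in $\mathscr C^s(\Omega;M,c_0)$ are
fixed. The index $j=1,2$ refers to the material and is omitted when
only one material is involved. Unless stated otherwise, constants
depend only on $\Omega,s,M,c_0$. We assume $0\le\delta<\delta_0$, where
$\delta_0<e^{-1}$ will be decreased finitely many times, and set
\begin{equation}\label{eq:eta}
 \eta=|\log\delta|^{-1}\quad\text{if }\delta>0,\qquad
 \eta=0\quad\text{if }\delta=0.
\end{equation}
Thus $\eta<1$ and $\delta^{1/4}\le C\eta$.

Fix a ball $B=\{|x|<R\}\supset\overline\Omega$ with $R\ge1$. By
\eqref{eq:class}, $\lambda+\mu\ge2c_0/3$. We extend $\log\mu$ and
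$\log(\lambda+\mu)$ by a bounded extension operator
$C^s(\overline\Omega)\to C^s(\overline B)$. Then $\lambda,\mu$ are
uniformly bounded in $C^s(\overline B)$, and $\mu,\lambda+\mu\ge1/C$ on
$\overline B$. No relation between the extensions of the two materials
is required. A norm $\|\cdot\|_{C^\ell}$ without a domain is taken over
$\overline B$.

\section{The Stokes reduction and the integral identity}
\label{sec:reduction}

This section moves the material coefficients into a zeroth-order term
and estimates the difference of two such terms on products of
solutions.

\subsection{The exact reduction}

Define
\begin{equation}\label{eq:coefficients}
\begin{gathered}
 k=\frac{\mu}{\lambda+\mu},\qquad g=\nabla\log\mu,\qquad
 b=(\tfrac12-k)g,\\
 Q=-\nabla g+(k-1)\,g\otimes g-\mu^{-1/2}(\Delta\mu^{1/2})I,\qquad
 V=\begin{pmatrix}Q&b\\b^T&k\end{pmatrix}.
\end{gathered}
\end{equation}
The matrix $V$ is symmetric. For $U=(v,p)$ with values in
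$\C^3\times\C$, let
\[
 \cS_0U=(\Delta v+\nabla p,\,-\Div v),\qquad \cS=\cS_0+V.
\]

\begin{proposition}\label{prop:reduction}
For $u\in H^1_{\rm loc}(B;\C^3)$, set
\begin{equation}\label{eq:vp}
 v=\mu^{1/2}u,\qquad
 p=\mu^{-1/2}\bigl((\lambda+\mu)\Div u+\nabla\mu\cdot u\bigr).
\end{equation}
Then $\cS(v,p)=(\mu^{-1/2}Lu,0)$, and
\begin{equation}\label{eq:stress}
 \mu^{-1/2}\sigma(u)=\nabla v+pI+\nabla v^T-(\Div v)I
 -\tfrac12\bigl(v\otimes g+g\otimes v+(g\cdot v)I\bigr).
\end{equation}
Conversely, every distributional solution $U=(v,p)\in L^2(B;\C^4)$ of
$\cS U=0$ arises in this way from a solution $u\in C^2(B;\C^3)$ of
$Lu=0$, and $\|v\|_{H^1(\Omega)}\le C\|U\|_{L^2(B)}$.
\end{proposition}

\begin{proof}
By density it suffices to verify the identities for smooth $u$. From
\eqref{eq:vp},
\begin{equation}\label{eq:kinematics}
 \mu^{1/2}\nabla u=\nabla v-\tfrac12v\otimes g,\qquad
 \mu^{1/2}\Div u=k(p-g\cdot v).
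\end{equation}
Comparing the trace of the first identity with the second, we find
$\Div v=b\cdot v+kp$. Hence the last component of $\cS(v,p)$ vanishes.
Moreover,
\[
 \mu^{-1/2}\lambda\Div u=p-g\cdot v-\mu^{1/2}\Div u
 =p-\Div v-\tfrac12g\cdot v,
\]
which, with \eqref{eq:kinematics}, gives \eqref{eq:stress}. Next, the
product rule yields
\[
 \Div(\mu\nabla u^T)=\nabla(\mu\Div u+\nabla\mu\cdot u)
 -(\nabla^2\mu)u-(\Div u)\nabla\mu,
\]
and therefore
\[
 Lu=\Div(\mu\nabla u)+\nabla(\mu^{1/2}p)
 -(\nabla^2\mu)u-(\Div u)\nabla\mu.
\]
After multiplication by $\mu^{-1/2}$, these four terms become
\[
 \Delta v-\mu^{-1/2}(\Delta\mu^{1/2})v,\qquad
 \nabla p+\tfrac12pg,\qquad
 -(\nabla g+g\otimes g)v,\qquad -k(p-g\cdot v)g.
\]
Their sum is $\Delta v+\nabla p+Qv+bp$, as claimed.

If $U\in L^2(B)$ and $\cS U=0$, then
$\|\Delta v\|_{H^{-1}(B)}\le C\|U\|_{L^2(B)}$. The interior estimate
for the Laplacian gives $v\in H^1_{\rm loc}(B)$ and the stated bound.
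Put $u=\mu^{-1/2}v$. Since $k>0$, the equation $\Div v=b\cdot v+kp$
determines $p$, so $p$ is given by \eqref{eq:vp} and $Lu=0$. This
system is strongly elliptic with $C^7$ coefficients, whence
$u\in H^4_{\rm loc}(B)\subset C^2(B)$ by interior regularity.
\end{proof}

\subsection{The shear modulus at the boundary}

We use singular solutions, in the manner of Alessandrini \cite{Al90}.
The gradient of a harmonic function is divergence free, so $\lambda$
does not enter its energy.

\begin{lemma}\label{lem:boundary}
On $\partial\Omega$ one has
$|\mu_1-\mu_2|+|\nabla\mu_1-\nabla\mu_2|\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
Write $m=\mu_1-\mu_2$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$.
Choose $r_0\in(0,1)$ such that $\Omega$ has interior and exterior
tangent balls of radius $r_0$ at every boundary point. For
$x_0\in\partial\Omega$ and $0<r<r_0/2$, put
\[
 y=x_0+r\nu(x_0),\qquad w(x)=r^{3/2}\nabla|x-y|^{-1}.
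\]
In $\Omega$ we have $|x-y|\ge r$, $|x-x_0|\le2|x-y|$, and
$|\nabla w|^2=6r^3|x-y|^{-6}$. Consequently
\begin{equation}\label{eq:singular}
\begin{gathered}
 \|w\|_{H^1(\Omega)}\le C,\qquad
 \int_\Omega|x-x_0|^2|\nabla w|^2\,dx\le Cr^2,\\
 \int_\Omega|\nabla w|^2\,dx\ge\frac1C,\qquad
 \int_\Omega d\,|\nabla w|^2\,dx\ge\frac rC.
\end{gathered}
\end{equation}
For the lower bounds, integrate over the ball of radius $r$ centered at
$x_0-2r\nu(x_0)$.

Since $\Div w=0$, $\nabla w=\nabla w^T$, and $\Delta w=0$, every
$\phi\in H_0^1(\Omega;\C^3)$ satisfies
\[
 |\mathfrak a_j(w,\phi)|
 =2\Bigl|\int_\Omega(\mu_j-\mu_j(x_0))\nabla w:\nabla\phi\,dx\Bigr|
 \le Cr\|\nabla\phi\|_{L^2(\Omega)}.
\]
Let $w+\phi_j$ be the solution for material $j$ with
$\phi_j\in H^1_0$. By \eqref{eq:korn}, $\|\nabla\phi_j\|_{L^2}\le Cr$,
and so
\[
 \langle\Lambda_jw,w\rangle=\mathfrak a_j(w+\phi_j,w)
 =2\int_\Omega\mu_j|\nabla w|^2\,dx+O(r^2).
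\]
Subtraction gives
\begin{equation}\label{eq:m-energy}
 \Bigl|\int_\Omega m|\nabla w|^2\,dx\Bigr|\le C(\delta+r^2).
\end{equation}
Inserting $m(x)=m(x_0)+O(|x-x_0|)$ and using \eqref{eq:singular}, we
obtain $|m(x_0)|\le C(\delta+r)$. Letting $r\to0$ shows that
$|m|\le C\delta$ on $\partial\Omega$.

For $x\in\Omega$, let $x'$ be a nearest boundary point. Then
$x=x'-d(x)\nu(x')$ and $|x'-x_0|\le2|x-x_0|$, so Taylor's formula at
$x'$ gives
\[
 m(x)=-d(x)\,\partial_\nu m(x_0)+O(\delta+|x-x_0|^2).
\]
Now \eqref{eq:singular} and \eqref{eq:m-energy} imply
$|\partial_\nu m(x_0)|\le C(\delta/r+r)$. The tangential derivatives
obey the same bound, by a difference quotient of step $r$ along a
geodesic of $\partial\Omega$. Take $r=\delta^{1/2}$, or let $r\to0$ if
$\delta=0$.
\end{proof}

\subsection{The Betti identity for the potentials}

\begin{proposition}\label{prop:betti}
If $U_j\in L^2(B;\C^4)$ and $\cS_jU_j=0$ in $B$ for $j=1,2$, then
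\begin{equation}\label{eq:betti}
 \Bigl|\int_\Omega U_1\cdot(V_1-V_2)U_2\,dx\Bigr|
 \le C\delta^{1/2}\|U_1\|_{L^2(B)}\|U_2\|_{L^2(B)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $U_j=(v_j,p_j)$; by Proposition~\ref{prop:reduction},
$v_j\in C^2(B)$ and $p_j\in C^1(B)$. Since $V_1$ is symmetric, the
integral in \eqref{eq:betti} equals
\begin{equation}\label{eq:green}
 \int_\Omega(U_1\cdot\cS_0U_2-U_2\cdot\cS_0U_1)\,dx
 =\int_{\partial\Omega}\bigl(v_1\cdot(\partial_\nu v_2+p_2\nu)
 -v_2\cdot(\partial_\nu v_1+p_1\nu)\bigr)\,dS.
\end{equation}
Applying both sides of \eqref{eq:stress} to $\nu$, we obtain for each
material
\[
 \partial_\nu v+p\nu=\widetilde\Lambda v+(\Div v)\nu-\nabla v^T\nu,
\]
where $\widetilde\Lambda$ is the symmetric boundary operator
\[
 \widetilde\Lambda=\mu^{-1/2}\Lambda\mu^{-1/2}
 +\tfrac12\bigl((g\cdot\nu)I+g\otimes\nu+\nu\otimes g\bigr).
\]
The terms not containing $\widetilde\Lambda$ cancel in
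\eqref{eq:green}, because
\[
 \int_{\partial\Omega}v_1\cdot\bigl((\Div v_2)\nu-\nabla v_2^T\nu\bigr)\,dS
 =\int_\Omega\bigl(\Div v_1\Div v_2-\nabla v_1:\nabla v_2^T\bigr)\,dx
\]
is symmetric in $v_1,v_2$. Hence \eqref{eq:green} equals
$\langle(\widetilde\Lambda_2-\widetilde\Lambda_1)v_1,v_2\rangle$.
Multiplication by a function on $H^{\pm1/2}(\partial\Omega)$ is
controlled by its $C^1(\partial\Omega)$ norm, so
Lemma~\ref{lem:boundary} gives
$\|\widetilde\Lambda_2-\widetilde\Lambda_1\|_{H^{1/2}\to H^{-1/2}}
\le C\delta^{1/2}$. The trace theorem and the last assertion of
Proposition~\ref{prop:reduction} finish the proof.
\end{proof}

\section{Uniform transport frames and a weighted right inverse}
\label{sec:inverses}

The lower-order terms in our equations are not small. In both
constructions below, a Gaussian weight makes a right inverse of the
principal part small enough for a Neumann series to converge.

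\subsection{Transport equations with parameters}

The first lemma uses a weighted Cauchy kernel of the type introduced by
Berndtsson and Andersson \cite{BA}. Let $\Pi=\Theta\times[0,1]$, with
points $q=(\theta,t)$.

\begin{lemma}\label{lem:transport}
Let $\ell\ge1$, and let $A\in C^\ell(\overline B\times\Pi;\C^{n\times n})$
have norm at most $M_1$. For every
$\Psi\in C^\ell(\overline B\times\Pi;\C^n)$ there is
$K\in C^\ell(\overline B\times\Pi;\C^n)$ such that
\[
 D_\theta K+AK=\Psi,\qquad
 \|K\|_{C^\ell(\overline B\times\Pi)}
 \le C(R,\ell,n,M_1)\|\Psi\|_{C^\ell(\overline B\times\Pi)}.
\]
Whenever $\Psi(\cdot,q)$ takes values in a subspace of $\C^n$ that is
invariant under $A(x,q)$ for all $x$, so does $K(\cdot,q)$.
\end{lemma}

The data may be independent of $\theta$ or $t$. In particular, the
lemma applies to a single direction, with a constant independent of
that direction.

\begin{proof}
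Extend $A$ and $\Psi$ in $x$, by a higher-order reflection across
$\partial B$ and a cutoff, to $C^\ell$ functions supported in
$|x|\le2R$. The new values are linear combinations of old values at the
same $q$, so the subspace hypothesis is preserved. Use $(z,x_\perp,q)$
as coordinates, where $z=\theta\cdot x$ and
$x_\perp=(\Re\theta\times\Im\theta)\cdot x$. Then
$D_\theta=2\partial_{\bar z}$, and $x_\perp$ is one more parameter.

For $\kappa\ge1$ and compactly supported $f\in C^\ell$, define, with
$dm$ denoting area measure,
\[
 Jf(z)=\frac1{2\pi}\int_\C
 \frac{e^{\kappa\bar w(z-w)}}{z-w}f(w)\,dm(w)
 =\frac1{2\pi}\int_\C
 \frac{e^{\kappa(\bar z-\bar w)w}}{w}f(z-w)\,dm(w).
\]
The first kernel differs from the Cauchy kernel by an entire function
of $z$, so $2\partial_{\bar z}Jf=f$. The second formula shows that
$Jf\in C^\ell$ and that $J$ commutes with $\partial_z$ and with
parameter derivatives. Put $[f]=\sup e^{-\kappa|z|^2/2}|f|$, the
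supremum being over all variables. Since
$2\Re((\bar z-\bar w)w)=|z|^2-|z-w|^2-|w|^2$,
\begin{equation}\label{eq:J}
 [Jf]\le\frac{[f]}{2\pi}\int_\C\frac{e^{-\kappa|w|^2/2}}{|w|}\,dm(w)
 =\Bigl(\frac{\pi}{2\kappa}\Bigr)^{1/2}[f].
\end{equation}
Fix finitely many smooth vector fields spanning the tangent spaces of
$\Pi$. Let $\partial^\gamma$ run over the products of $|\gamma|$
factors chosen among these fields, $\partial_{x_\perp}$, and
$\partial_z$, and set
\[
 \|f\|_\kappa=\sum_{i+|\gamma|\le\ell}
 \kappa^{-i/2}\,[\partial_{\bar z}^i\partial^\gamma f].
\]
We estimate the terms of $\|Jf\|_\kappa$ with $i=0$ by \eqref{eq:J},
and those with $i\ge1$ by $2\partial_{\bar z}Jf=f$. This gives
$\|Jf\|_\kappa\le2\kappa^{-1/2}\|f\|_\kappa$. By Leibniz' rule,
multiplication by $A$ is bounded in this norm by a constant $C_1\ge1$
independent of $\kappa$. Fix $\kappa=16C_1^2$. Then $AJ$ has norm at
most $1/2$ on the $C^\ell$ functions supported in $|x|\le2R$, and
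\[
 K=J\sum_{i\ge0}(-AJ)^i\Psi
\]
solves the equation with the required bound. Since $J$ is a scalar
operator acting at fixed $q$, each term of the series takes values in
the given subspace.
\end{proof}

Invertible solutions of the homogeneous equation are well known to
exist; see \cite{Eskin,ER04}. The deformation method of Moser
\cite{Moser} derives them, with uniform bounds, from the preceding
lemma.

\begin{corollary}\label{cor:frame}
Let $\theta\in\Theta$, and let $A\in C^4(\overline B;\C^{n\times n})$
have norm at most $M_1$. There is an invertible matrix field $X$ with
$D_\theta X+AX=0$ and
$\|X\|_{C^4}+\|X^{-1}\|_{C^4}\le C(R,n,M_1)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:transport}, the linear equation
\[
 D_\theta H+t(AH-HA)=-A,\qquad 0\le t\le1,
\]
has a matrix solution $H(x,t)$ with a uniform $C^4$ bound. Solve the
ordinary differential equation $\partial_tX=HX$ with $X|_{t=0}=I$. Then
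$X$ is invertible, $\partial_tX^{-1}=-X^{-1}H$, and Gronwall's
inequality bounds $X^{\pm1}$ in $C^4$. The field $Y=D_\theta X+tAX$
vanishes at $t=0$ and satisfies
\[
 \partial_tY=\bigl(D_\theta H+t(AH-HA)+A\bigr)X+HY=HY.
\]
Hence $Y=0$, and $X|_{t=1}$ has the stated properties.
\end{proof}

\subsection{The right inverse for the Stokes system}

We combine Fourier series, as in \cite{Hahner}, with the convexified
weights of \cite{KSjU} and the first-order factorization of the
Laplacian used in \cite{KSaU,DDstab}. A corresponding bound for the
Lam\'e operator is \cite[Lemma~2.2]{LLLN}.

\begin{lemma}\label{lem:stokes}
There are constants $\tau_0,C\ge1$ such that, for every real unit
vector $\omega$, every $\tau\ge\tau_0$, and every $F\in L^2(B;\C^4)$,
the equation $\cS U=F$ has a solution in $B$ with
\[
 \|e^{-\tau\omega\cdot x}U\|_{L^2(B)}
 \le C\|e^{-\tau\omega\cdot x}F\|_{L^2(B)}.
\]
\end{lemma}

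\begin{proof}
Choose orthonormal coordinates $(t,y)$ with $t=\omega\cdot x$. For
$\kappa\ge1$ and $\tau\ge2\kappa R$, put
$\varphi(t)=\tau t+\kappa t^2/2$ and $\|f\|_*=\|e^{-\varphi}f\|_{L^2}$.
We first construct a linear right inverse $\mathcal G$ of $\Delta$ on
$B$ with
\begin{equation}\label{eq:G}
 \tau\|\mathcal Gf\|_*+\|\nabla\mathcal Gf\|_*
 \le5\kappa^{-1/2}\|f\|_*.
\end{equation}
For real $c$, the adjoint of $e^{-\varphi}(\partial_t+c)e^\varphi$ is
$-\partial_t+\varphi'+c$. Integration by parts gives, in $L^2(-R,R)$,
\[
 \|-\psi'+(\varphi'+c)\psi\|^2
 =\|\psi'\|^2+\|(\varphi'+c)\psi\|^2+\kappa\|\psi\|^2,
 \qquad\psi\in C_c^\infty(-R,R),
\]
and $\varphi'\ge\tau/2$ on this interval. By the Riesz representation
theorem, $\partial_t+c$ has a linear right inverse whose norm with
respect to $\|\cdot\|_*$ is at most $\kappa^{-1/2}$, and also at most
$(c+\tau/2)^{-1}$ if $c\ge0$. Extend $f$ by zero to $(-R,R)^3$ and
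expand it in a Fourier series $\sum f_\xi(t)e^{\ii\xi\cdot y}$. On each
mode, $\Delta=(\partial_t-|\xi|)(\partial_t+|\xi|)$. Solving first
$h_\xi'-|\xi|h_\xi=f_\xi$ and then $u_\xi'+|\xi|u_\xi=h_\xi$, we obtain
\[
 (|\xi|+\tau/2)\|u_\xi\|_*\le\|h_\xi\|_*\le\kappa^{-1/2}\|f_\xi\|_*,
 \qquad\|u_\xi'\|_*\le2\|h_\xi\|_*.
\]
By Parseval's identity, $\mathcal Gf=\sum u_\xi e^{\ii\xi\cdot y}$
satisfies \eqref{eq:G}.

Now seek $U=(w+\nabla\phi,-\Delta\phi)$, and write $Z=(w,\phi)$. Then
\[
 \cS U=\begin{pmatrix}I&-b\\0&-1-k\end{pmatrix}\Delta Z
 +\binom{Q(w+\nabla\phi)}{b\cdot(w+\nabla\phi)-\Div w}.
\]
The first matrix has a uniformly bounded inverse. Thus $\cS U=F$ takes
the form $\Delta Z+\mathcal BZ=\widetilde F$, where $\mathcal B$ is
linear, $|\mathcal BZ|\le C(|Z|+|\nabla Z|)$, and
$|\widetilde F|\le C|F|$. By \eqref{eq:G}, we can fix $\kappa$ so that
$\mathcal B\mathcal G$ has norm at most $1/2$ for all
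$\tau\ge\tau_0=2\kappa R$. Take
$Z=\mathcal G(I+\mathcal B\mathcal G)^{-1}\widetilde F$. Then
\[
 \|U\|_*\le\|Z\|_*+\|\nabla Z\|_*+\|\Delta Z\|_*\le C\|F\|_*.
\]
The fixed factor $e^{-\kappa t^2/2}$ is bounded above and below on $B$,
so the lemma follows.
\end{proof}

\section{CGO solutions and matrix moment estimates}\label{sec:cgo}

We realize every solution of a transport system as the leading
amplitude of an exact solution, and insert two such solutions into
Proposition~\ref{prop:betti}.

\subsection{Exact solutions with prescribed amplitude}

With the coefficients \eqref{eq:coefficients}, define
\begin{equation}\label{eq:N}
 N=Q+2\nabla b
 =-2\nabla(kg)+(k-1)\,g\otimes g-\mu^{-1/2}(\Delta\mu^{1/2})I.
\end{equation}
The transport system for an amplitude $a=(v,p)$ with values in
$E_\theta$ is
\begin{equation}\label{eq:transport}
 2D_\theta v+\theta p=0,\qquad
 2D_\theta\bigl((1+k)p\bigr)+v\cdot N\theta=0.
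\end{equation}
Equivalently, $\cT_\theta a=0$, where
\begin{equation}\label{eq:A}
 \cT_\theta=D_\theta+A_\theta,\qquad
 A_\theta=\frac1{2(1+k)}
 \begin{pmatrix}0&(1+k)\theta\\(N\theta)^T&2D_\theta k\end{pmatrix}.
\end{equation}
The matrix $A_\theta$ is complex linear in $\theta$, maps $\C^4$ into
$E_\theta$, and is uniformly bounded in $C^5(\overline B\times\Theta)$.

\begin{proposition}\label{prop:cgo}
Let $\theta\in\Theta$, and let $a\in C^4(\overline B;E_\theta)$ satisfy
$\cT_\theta a=0$. For $\tau\ge\tau_0$, the equation $\cS U=0$ has a
solution in $B$ of the form
\[
 U=e^{\tau\theta\cdot x}(a+r),\qquad
 \|r\|_{L^2(B)}\le C\tau^{-1}\|a\|_{C^4}.
\]
\end{proposition}

\begin{proof}
Since $\theta\cdot\theta=0$,
\[
 e^{-\tau\theta\cdot x}\cS e^{\tau\theta\cdot x}
 =\cS+\tau\mathcal P_\theta,\qquad
 \mathcal P_\theta(v,p)=(2D_\theta v+\theta p,\,-\theta\cdot v).
\]
The amplitude $a=(v,p)$ satisfies $\mathcal P_\theta a=0$. Write
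$\cS a=(F,f)$. Using $\theta\cdot v=0$ and $2D_\theta v=-\theta p$, we
compute
\begin{align*}
 \theta\cdot F&=D_\theta p+v\cdot Q\theta+(\theta\cdot b)p,\\
 2D_\theta f&=D_\theta p+2v\cdot D_\theta b-(\theta\cdot b)p
 +2D_\theta(kp).
\end{align*}
The second equation in \eqref{eq:transport} therefore says that
$\theta\cdot F+2D_\theta f=0$. In other words, the $C^2$ vector field
$F+\overline\theta D_\theta f$ has zero dot product with $\theta$.
Lemma~\ref{lem:transport}, with $A=0$, gives $w$ such that
\[
 2D_\theta w=-F-\overline\theta D_\theta f,\qquad\theta\cdot w=0,\qquad
 \|w\|_{C^2}\le C\|a\|_{C^4}.
\]
Then $a'=(w+\tfrac12\overline\theta f,\,0)$ satisfies
$\mathcal P_\theta a'=-\cS a$, and hence
\[
 (\cS+\tau\mathcal P_\theta)(a+\tau^{-1}a')=\tau^{-1}\cS a',\qquad
 \|a'\|_{C^2}\le C\|a\|_{C^4}.
\]
Lemma~\ref{lem:stokes}, with $\omega=\Re\theta$ and right-hand side
$-\tau^{-1}e^{\tau\theta\cdot x}\cS a'$, removes the residual.
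\end{proof}

\subsection{Moments of matrix solutions}

For $4\times4$ matrix fields, define
\[
 \cD_\theta K=D_\theta K+A_{1,\theta}K+KA_{2,\theta}^T,
\]
so that
\begin{equation}\label{eq:product}
 \cD_\theta(a\otimes c)
 =(\cT_{1,\theta}a)\otimes c+a\otimes(\cT_{2,\theta}c).
\end{equation}
The zeroth-order part of $\cD_\theta$ leaves $E_\theta\otimes E_\theta$
invariant.

\begin{proposition}\label{prop:moments}
If $\theta\in\Theta$, $K\in C^4(\overline B;E_\theta\otimes E_\theta)$,
and $\cD_\theta K=0$, then
\[
 |\cF(K)|\le C\eta\|K\|_{C^4}.
\]
Here $\cF$ and $\eta$ are given by \eqref{eq:F} and \eqref{eq:eta}.
\end{proposition}

\begin{proof}
First let $a,c\in C^4(\overline B;E_\theta)$ satisfy
$\cT_{1,\theta}a=\cT_{2,\theta}c=0$. Apply Proposition~\ref{prop:cgo}
to $a$ with direction $\theta$, and to $c$ with direction $-\theta$;
this is allowed because $\cT_{2,-\theta}=-\cT_{2,\theta}$. The
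exponentials cancel on the left of \eqref{eq:betti}, and we obtain
\[
 |\cF(a\otimes c)|
 \le C\bigl(\tau^{-1}+\delta^{1/2}e^{2R\tau}\bigr)
 \|a\|_{C^4}\|c\|_{C^4},\qquad\tau\ge\tau_0.
\]
If $\delta>0$, choose $\tau=|\log\delta|/(8R)$, which exceeds $\tau_0$
when $\delta_0$ is small. If $\delta=0$, let $\tau\to\infty$. In both
cases,
\begin{equation}\label{eq:rank-one}
 |\cF(a\otimes c)|\le C\eta\|a\|_{C^4}\|c\|_{C^4}.
\end{equation}

Next apply Corollary~\ref{cor:frame} to the restriction of
$A_{1,\theta}$ to $E_\theta$, written in a Hermitian orthonormal basis.
The columns of $X$ give solutions $a^1,a^2,a^3$ of
$\cT_{1,\theta}a=0$ that form a basis of $E_\theta$ at every point. The
bounds on $X^{\pm1}$ allow us to write
\[
 K=\sum_{i=1}^3a^i\otimes c^i,\qquad
 \|a^i\|_{C^4}\le C,\qquad\|c^i\|_{C^4}\le C\|K\|_{C^4},
\]
with $c^i$ taking values in $E_\theta$. By \eqref{eq:product},
$\sum_ia^i\otimes\cT_{2,\theta}c^i=0$, so $\cT_{2,\theta}c^i=0$ for
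each $i$. Thus \eqref{eq:rank-one} applies to all three terms.
\end{proof}

\section{Variation of the null direction}\label{sec:direction}

We now show that a source in the last row or column of $\cD_\theta K$
does not affect the moment estimate. Such sources are generated by the
three bilinear maps
\begin{equation}\label{eq:beta}
 \beta(\theta,\xi)=(\theta\times\xi)\otimes e_4,\qquad
 e_4\otimes(\theta\times\xi),\qquad
 (\theta\cdot\xi)\,e_4\otimes e_4,
\end{equation}
where $\xi\in\C^3$. For null $\theta$, each takes values in
$E_\theta\otimes E_\theta$ and satisfies $\beta(\theta,\theta)=0$.

\subsection{Solutions with elementary sources}

\begin{lemma}\label{lem:direction}
Let $\beta$ be one of the maps \eqref{eq:beta}, and let
$\psi\in C^5(\overline B)$. For $i=1,2,3$ and every $\theta\in\Theta$,
there is $K_i\in C^5(\overline B;E_\theta\otimes E_\theta)$ such that
\begin{equation}\label{eq:source}
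 \cD_\theta K_i=\psi\,\beta(\theta,e_i)
\end{equation}
and
\[
 \|K_i\|_{C^5}\le C\|\psi\|_{C^5},\qquad
 |\cF(K_i)|\le C\eta\|\psi\|_{C^5}.
\]
\end{lemma}

\begin{proof}
We may assume $\|\psi\|_{C^5}=1$. Lemma~\ref{lem:transport} gives
solutions $K_i(x,\theta)\in E_\theta\otimes E_\theta$ of
\eqref{eq:source} that are bounded in $C^5(\overline B\times\Theta)$.
Both $\cD_\theta$ and the source are linear in $\theta$. Hence neither
the equation nor the space $E_\theta$ changes when $\theta$ is
multiplied by a nonzero complex number. Replacing $K_i(x,\theta)$ by
the mean of $K_i(x,e^{\ii\phi}\theta)$ over $0\le\phi\le2\pi$, we may
assume that it depends only on $x$ and the line $\C\theta$.

The null lines form a Riemann sphere, parametrized by
\[
 \theta(\zeta)=\bigl(1-\zeta^2,\ \ii(1+\zeta^2),\ 2\zeta\bigr),
 \qquad\zeta\in\C,
\]
and near $\zeta=\infty$ by $\zeta^{-2}\theta(\zeta)$, a nonvanishing
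polynomial in $1/\zeta$. We regard $K_i$ as a function of $(x,\zeta)$.
It is uniformly $C^5$ in $(x,\zeta)$ for $|\zeta|\le1$ and in
$(x,1/\zeta)$ for $|\zeta|\ge1$. In particular,
\[
 \|\partial_{\bar\zeta}K_i(\cdot,\zeta)\|_{C^4}\le C(1+|\zeta|^2)^{-1}.
\]
Define $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ by
$\Phi_i(\zeta)=\cF(K_i(\cdot,\zeta))$. This is a $C^1$ function on the
sphere, and we must show that $|\Phi|\le C\eta$.

\emph{The vector $\Phi$ is almost constant.}
For $\theta=\theta(\zeta)$, the coefficients and the source in
\eqref{eq:source} are polynomials in $\zeta$. So are the coefficients
of the constraints $K_i\theta=K_i^T\theta=0$. Differentiating at fixed
$x$, we see that $\partial_{\bar\zeta}K_i$ takes values in
$E_\theta\otimes E_\theta$ and is annihilated by $\cD_\theta$.
Proposition~\ref{prop:moments}, applied with a normalized multiple of
$\theta(\zeta)$, gives
\[
 |\partial_{\bar\zeta}\Phi(\zeta)|\le C\eta(1+|\zeta|^2)^{-1}.
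\]
In the Cauchy--Pompeiu formula on discs of radius tending to infinity,
the boundary integral tends to $\Phi(\infty)$. Therefore
\begin{equation}\label{eq:pompeiu}
 |\Phi(\zeta)-\Phi(\infty)|
 =\Bigl|\frac1\pi\int_\C
 \frac{\partial_{\bar w}\Phi(w)}{\zeta-w}\,dm(w)\Bigr|
 \le C\eta\int_\C\frac{dm(w)}{|\zeta-w|(1+|w|^2)}\le C\eta.
\end{equation}
The last integral is bounded uniformly in $\zeta$, since
$|w|^{-1}\in L^1+L^3$ and $(1+|w|^2)^{-1}\in L^\infty\cap L^{3/2}$.

\emph{The vector $\Phi$ is almost orthogonal to $\theta$.}
Let $\theta\in\Theta$, and let $\zeta$ be the parameter of its line. By
\eqref{eq:source},
\[
 \cD_\theta\sum_{i=1}^3\theta_iK_i=\psi\,\beta(\theta,\theta)=0.
\]
Proposition~\ref{prop:moments} gives $|\theta\cdot\Phi(\zeta)|\le C\eta$.
Together with \eqref{eq:pompeiu}, this shows that
$|\theta\cdot\Phi(\infty)|\le C\eta$ for every $\theta\in\Theta$. Since
$\Theta$ spans $\C^3$, it follows that $|\Phi(\infty)|\le C\eta$. A
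second use of \eqref{eq:pompeiu} completes the proof.
\end{proof}

\subsection{Test matrices independent of the materials}

\begin{theorem}\label{thm:tests}
Let $\theta\in\Theta$, and let
$K\in C^6(\overline B;E_\theta\otimes E_\theta)$ have entries
satisfying
\begin{equation}\label{eq:test}
 2D_\theta K_{il}+\theta_iK_{4l}+K_{i4}\theta_l=0,\qquad1\le i,l\le3.
\end{equation}
Then $|\cF(K)|\le C\eta\|K\|_{C^6}$.
\end{theorem}

\begin{proof}
By \eqref{eq:A}, condition \eqref{eq:test} means that the upper left
$3\times3$ block of $\cD_\theta K$ vanishes. As $\cD_\theta K$ takes
values in $E_\theta\otimes E_\theta$, it has the form
\[
 \cD_\theta K=y\otimes e_4+e_4\otimes y'+h\,e_4\otimes e_4,\qquad
 \theta\cdot y=\theta\cdot y'=0.
\]
Here $y,y'$ are $\C^3$-valued, and the $C^5$ norms of $y,y',h$ are at
most $C\|K\|_{C^6}$. Since $\theta\cdot\overline\theta=2$,
\[
 y=\theta\times\bigl(\tfrac12y\times\overline\theta\bigr),\qquad
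 y'=\theta\times\bigl(\tfrac12y'\times\overline\theta\bigr),\qquad
 h=\theta\cdot\bigl(\tfrac12h\overline\theta\bigr).
\]
Expanding the vectors in parentheses in the basis $e_1,e_2,e_3$, we
express $\cD_\theta K$ as a sum of nine sources
$\psi\,\beta(\theta,e_i)$ with $\|\psi\|_{C^5}\le C\|K\|_{C^6}$. Let
$K'$ be the sum of the corresponding solutions from
Lemma~\ref{lem:direction}. Then $\|K'\|_{C^5}\le C\|K\|_{C^6}$ and
$|\cF(K')|\le C\eta\|K\|_{C^6}$. Finally, $\cD_\theta(K-K')=0$, so
Proposition~\ref{prop:moments} bounds $\cF(K-K')$ in the same way.
\end{proof}

\section{Interior stability and exact-data uniqueness}
\label{sec:recovery}

Two choices of $K$ in Theorem~\ref{thm:tests} give pointwise estimates
for $k_1-k_2$ and for the off-diagonal entries of $N_1-N_2$. These
suffice to control both Lam\'e parameters. Throughout this section,
$\epsilon=\eta^{\alpha_s}$.

\subsection{Pointwise estimates for the transport coefficients}

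\begin{proposition}\label{prop:pointwise}
On $\overline\Omega$ one has $|k_1-k_2|\le C\epsilon$ and
$|(N_1-N_2)_{il}|\le C\epsilon$ for $i\ne l$.
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\Omega)$, $\{i,l,n\}=\{1,2,3\}$, and
$\theta=e_l\pm\ii e_n$. The matrices
\[
 K=\psi\,e_4\otimes e_4,\qquad
 \widetilde K=e_i\otimes\bigl(\psi\theta-2(D_\theta\psi)e_4\bigr)
\]
take values in $E_\theta\otimes E_\theta$ and satisfy \eqref{eq:test}.
We have $\cF(K)=\int_\Omega\psi(k_1-k_2)\,dx$, and an integration by
parts gives
\[
 \cF(\widetilde K)
 =\int_\Omega e_i\cdot\bigl(\psi(Q_1-Q_2)\theta
 -2(D_\theta\psi)(b_1-b_2)\bigr)\,dx
 =\int_\Omega\psi\,e_i\cdot(N_1-N_2)\theta\,dx.
\]
Let $h$ denote $k_1-k_2$ or $(N_1-N_2)_{il}$. Apply
Theorem~\ref{thm:tests}, averaging over the two signs in the second
case. We obtain
\begin{equation}\label{eq:weak}
 \Bigl|\int_\Omega h\psi\,dx\Bigr|\le C\eta\|\psi\|_{C^7},
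 \qquad\psi\in C_c^\infty(\Omega).
\end{equation}

It remains to interpolate with the bound
$\|h\|_{C^{s-2}(\overline\Omega)}\le C$. Let $x_0\in\overline\Omega$
and $0<r\le r_0$, with $r_0$ as in the proof of
Lemma~\ref{lem:boundary}. The point $x_0$ lies in the closure of a ball
of radius $r$ contained in $\Omega$; call its center $y$. On this ball,
the Taylor polynomial $T$ of $h$ at $x_0$ of degree $s-3$ satisfies
$|h-T|\le Cr^{s-2}$. All norms on polynomials of degree at most $s-3$
are equivalent, so
\[
 |h(x_0)|\le\max_{|x|\le1}|T(y+rx)|
 \le C\sup_\chi\Bigl|\int T(y+rx)\chi(x)\,dx\Bigr|,
\]
where $\chi$ ranges over the test functions on the unit ball with $C^7$
norm at most one. Replace $T$ by $h$ in the integral and apply
\eqref{eq:weak} to $\psi=r^{-3}\chi((\cdot-y)/r)$. This gives
\[
 |h(x_0)|\le C(r^{s-2}+\eta r^{-10}).
\]
Take $r=r_0\eta^{1/(s+8)}$, or let $r\to0$ if $\eta=0$.
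\end{proof}

\subsection{Recovery of the Lam\'e parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=k_1g_1-k_2g_2$. Proposition~\ref{prop:pointwise} gives
$|g_1-g_2|\le C(|\rho|+\epsilon)$ on $\overline\Omega$. The same
proposition and the off-diagonal entries of \eqref{eq:N} then yield
\begin{equation}\label{eq:rho}
 |\partial_l\rho_i|\le C_1(|\rho|+\epsilon)\quad\text{in }\Omega,
 \qquad i\ne l.
\end{equation}
Moreover, $|\rho|\le C\epsilon$ on $\partial\Omega$, by
Lemma~\ref{lem:boundary}, the bound for $k_1-k_2$, and
$\delta^{1/2}\le C\epsilon$.

For $\kappa>0$, let $S$ be the maximum of
$e^{-\kappa(x_1+x_2+x_3)}|\rho(x)|$ on $\overline\Omega$. Given
$x\in\overline\Omega$ and $i$, choose $l\ne i$ and integrate
\eqref{eq:rho} along the ray $x-te_l$, $t\ge0$, up to its first point
on $\partial\Omega$. We find
\[
 e^{-\kappa(x_1+x_2+x_3)}|\rho_i(x)|
 \le C_\kappa\epsilon+C_1S\int_0^\infty e^{-\kappa t}\,dt.
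\]
Summing over $i$ gives $S\le3C_\kappa\epsilon+3C_1S/\kappa$, and the
choice $\kappa=6C_1$ shows that $S\le C\epsilon$. Hence
\[
 |\nabla\log(\mu_1/\mu_2)|=|g_1-g_2|\le C\epsilon\quad\text{in }\Omega.
\]
One more integration from the boundary, where
Lemma~\ref{lem:boundary} applies, gives $|\mu_1-\mu_2|\le C\epsilon$.
Since $\lambda=\mu(k^{-1}-1)$ and $k\ge1/C$, we conclude that
\begin{equation}\label{eq:final}
 \|\lambda_1-\lambda_2\|_{L^\infty(\Omega)}
 +\|\mu_1-\mu_2\|_{L^\infty(\Omega)}\le C\eta^{\alpha_s},
 \qquad0\le\delta<\delta_0.
\end{equation}
For $\delta>0$ this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
By compactness of $\overline\Omega$, both pairs lie in
$\mathscr C^7(\Omega;M,c_0)$ for some $M,c_0>0$. Equal DN maps mean
$\delta=\eta=0$, so the right-hand side of \eqref{eq:final} vanishes.
\end{proof}

\end{document}
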